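# A short proof of the Lifshitz tail for random δ magnetic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mine and Nomura proved that planar Schrödinger operators with random δ magnetic fields have a Lifshitz tail at zero and have spectrum $[0,\infty)$. We give a short, elementary proof of both results. The upper bound on the integrated density of states comes from the Poincaré inequality and Fourier series on circles. The lower bound comes from a trial function whose energy is controlled by the total flux alone. Their separation, square-root and moment conditions are not needed.

## 1. Introduction

### The model

Let $\Gamma\subset\mathbb R^2=\mathbb C$ be a random locally finite set carrying random fluxes $\alpha_\gamma\in[0,1)$, and put
$$\Phi(B)=\sum_{\gamma\in\Gamma\cap B}\alpha_\gamma .$$
As in [MN], let $\phi$ be holomorphic off $\Gamma$, with principal part $\alpha_\gamma/(z-\gamma)$ at each $\gamma\in\Gamma$. Set
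$$a=(\operatorname{Im}\phi,\operatorname{Re}\phi),\qquad D=-i\nabla-a,\qquad \mathcal C=C_0^\infty(\mathbb R^2\setminus\Gamma).$$
Then $\operatorname{curl}a=2\pi\sum_\gamma\alpha_\gamma\delta_\gamma$. We write $\|\cdot\|_S$ for the norm of $L^2(S)$.

The Hamiltonian $H$ is the Friedrichs extension of $D^2$ on $\mathcal C$. For a square $\Lambda$, the Neumann operator $H_\Lambda$ is defined by closing the form $\|Du\|_\Lambda^2$ on $\mathcal C|_\Lambda$. Let $N_\Lambda(E)$ count its eigenvalues in $[0,E]$. By the variational principle, $N_\Lambda(E)$ is the largest dimension of a subspace of the form domain on which $\|Du\|_\Lambda^2\le E\|u\|_\Lambda^2$.

Let $Q_k=[-k-\frac12,k+\frac12)^2$ and
$$N_-(E)=\liminf_{k\to\infty}\frac{N_{Q_k}(E)}{|Q_k|},\qquad N_+(E)=\limsup_{k\to\infty}\frac{N_{Q_k}(E)}{|Q_k|}.$$
The integrated density of states $N(E)$ of [MN] is the common value of these two quantities. We bound both, so we never use the existence of the limit.

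### The theorem

Our hypotheses are:

- **(A1)** For every Borel set $B\subset Q_0$, the $\Phi(n+B)$, $n\in\mathbb Z^2$, are independent, identically distributed random variables.
- **(A2)** With positive probability, $\Phi(\operatorname{int}Q_0)>0$.

Put $p(\varepsilon)=\mathbf P\{\Phi(Q_0)<\varepsilon\}$ and $K=2\pi^2e^{8\pi}$.

**Theorem.** *Assume (A1) and (A2). There is a deterministic $C>0$ such that the following statements hold almost surely.*

**(a)** *$N_+(E)\le e^{-C/E}$ for $0<E<C$.*

**(b)** *For every integer $L\ge1$ and every $E>K/L^2$,*
$$N_-(E)\ge L^{-2}\,p(L^{-2})^{L^2}.$$

**(c)** *If $p(\varepsilon)\ge c_1\varepsilon^{\delta_1}$ for some $c_1,\delta_1>0$ and all small $\varepsilon>0$, then*
$$\lim_{E\downarrow0}\frac{\log|\log N_\pm(E)|}{\log E}=-1 .$$

**(d)** *If $p(\varepsilon)>0$ for all $\varepsilon>0$, then $\sigma(H)=[0,\infty)$.*

### Previous results

Mine and Nomura [MN, Theorems 1.3 and 1.4] proved (a), (c) and (d) under stronger hypotheses. In their Assumption 1.1:

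- Conditions (i)–(iii) imply (A1).
- Conditions (iv) and (v) imply (A2). They also require $\Phi(Q_0)$ to have finite variance.
- Condition (vi) offers two alternatives, each asking that an event have positive probability for all $\varepsilon>0$. The first event is that $\Phi(Q_0)<\varepsilon$ and the discs of radius $c\sqrt{\alpha_\gamma}$ about the points $\gamma\in\Gamma\cap Q_0$ are disjoint and miss $\partial Q_0$, where $c>0$ is fixed. The second is that $\sum_{\gamma\in\Gamma\cap Q_0}\sqrt{\alpha_\gamma}<\varepsilon$.

Both events are contained in $\{\Phi(Q_0)<\varepsilon\}$, so (vi) gives $p(\varepsilon)>0$. Their Assumption 1.2 bounds the probability of the relevant event below by $c_1\varepsilon^{\delta_1}$, and so gives the hypothesis of (c). Thus the theorem above contains both of their theorems in full.

Earlier, Nakamura [N] proved Lifshitz tails for regular random magnetic fields, and Borg and Pulé [BP] treated smoothed vortices. For δ fields I know of no proof other than that of Mine and Nomura.

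Their upper bound uses the Laptev–Weidl inequality [LW] to compare $H$ with a scalar random operator, which they treat by analytic perturbation theory. They count eigenvalues using a diamagnetic inequality for singular Neumann resolvents and a Hilbert–Schmidt estimate. Their lower bound and their determination of the spectrum rest on a long estimate of the $L^2$ norm of
$$\Big(\prod_\gamma|z-\gamma|^{\alpha_\gamma}\Big)\sum_\gamma\frac{\alpha_\gamma}{z-\gamma},\tag{1}$$
carried out separately for the two alternatives in (vi).

The perturbation step can be shortened by the known scalar methods based on Thirring's or Temple's inequality [KM, S, SV]. Those methods leave the resolvent inequality and the estimate of (1) in place.

### What is new

1. **Eigenvalue counting takes a few lines.** An averaging argument shows that a unit square has at most one eigenvalue in $[0,1]$, whatever the field (Lemma 1). This replaces resolvent domination and the Hilbert–Schmidt estimate.
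2. **No comparison operator or perturbation theory is used.** One deterministic annulus per cell, the Poincaré inequality and the triangle inequality suffice.
3. **The function (1) is never estimated.** An exact identity bounds the lowest Dirichlet eigenvalue by the total flux (Lemma 3). There are no cases, and all trial functions lie in $\mathcal C$, so no description of the operator domain is needed. This also gives (b) and the weaker hypotheses.

Several ingredients are borrowed. Bracketing combined with large deviations is the classical scheme [KM, S]. Lemma 2 is the Fourier argument of [LW]. The product in (1) is the Aharonov–Casher zero mode [AC, EV], also used in [MN]. For bounded fields, [EKP] uses the ground-state substitution for eigenvalue bounds, and also combines local magnetic bounds with a nonmagnetic spectral gap.

All the magnetic estimates we need are proved below. Besides basic facts about quadratic forms and the strong law of large numbers, we use three standard results.

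- **Poincaré's inequality.** If $\Lambda$ is a square of side $L$ and $f\in H^1(\Lambda)$ has mean $m$, then $\|f-m\|_\Lambda\le (L/\pi)\|\nabla f\|_\Lambda$.
- **Points have zero capacity in the plane.** If $\Lambda$ is an open square and $F$ is finite, then $C_0^\infty(\Lambda\setminus F)$ is dense in $H_0^1(\Lambda)$.
- **Hoeffding's inequality** [H]. A sum of $M$ independent $\{0,1\}$-valued variables exceeds its mean by at least $\theta M$ with probability at most $e^{-2\theta^2M}$. The same bound holds for deviations below the mean.

### Cells and blocks

A *cell* is a square $n+Q_0$ with $n\in\mathbb Z^2$. For each integer $L\ge1$, tile the plane periodically by *blocks*, which are squares made of $L^2$ cells. For fixed $L$, the blocks contained in $Q_k$ cover all but $o(|Q_k|)$ of its cells. The strong law therefore gives:

> **(LLN)** If independent events of common probability $q$ are attached to the blocks, then almost surely they occur in $(qL^{-2}+o(1))|Q_k|$ of the blocks contained in $Q_k$, as $k\to\infty$.

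We apply this to three families of events for each $L$. Hence a single null set serves for all $L$ and $E$.

## 2. The upper bound

For $u\in\mathcal C$, the function $|u|$ is Lipschitz. Since $a$ is real, $|u|\,\nabla|u|=\operatorname{Re}(\bar u\,iDu)$, and so $|\nabla|u||\le|Du|$ almost everywhere. On a square $\Lambda$ of side $L$, Poincaré's inequality gives
$$\big\||u|-m\big\|_\Lambda\le\frac L\pi\|Du\|_\Lambda,\qquad m=L^{-2}\int_\Lambda|u|.\tag{2}$$
By continuity, (2) holds on the whole form domain of $H_\Lambda$.

**Lemma 1.** *If $\Lambda$ is a unit square, then $N_\Lambda(1)\le1$.*

*Proof.* Let $u,v$ be orthonormal elements of the form domain. It suffices to find a unit vector $w$ in their span with $\|Dw\|_\Lambda^2>1$.

Let $(s,t)$ be uniformly distributed on the unit sphere of $\mathbb C^2$. Then $|s|^2$ is uniform on $[0,1]$, so $|s|$ has mean $2/3$. By unitary invariance, $|sz_1+tz_2|$ has mean $\frac23(|z_1|^2+|z_2|^2)^{1/2}$ for any $z_1,z_2\in\mathbb C$. By Fubini and Cauchy–Schwarz, the mean of $\int_\Lambda|su+tv|$ is therefore
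$$\frac23\int_\Lambda\big(|u|^2+|v|^2\big)^{1/2}\le\frac{2\sqrt2}{3}.$$
So some unit vector $w=su+tv$ has $m=\int_\Lambda|w|\le 2\sqrt2/3$. By (2),
$$\|Dw\|_\Lambda^2\ge\pi^2\big\||w|-m\big\|_\Lambda^2=\pi^2(1-m^2)\ge\frac{\pi^2}{9}>1.\qquad\square$$

**Lemma 2.** *Let $B=\{|x-y|\le r\}$ and $A=\{r<|x-y|<R\}$, where $R\le1$. If $\Phi(A)=0$ and $0<\eta\le\Phi(B)\le1-\eta$, then*
$$\eta\|u\|_A\le\|Du\|_A\qquad(u\in\mathcal C).$$

*Proof.* For all but finitely many $\rho\in(r,R)$, the circle $x(\tau)=y+\rho e^{i\tau}$ misses $\Gamma$. On such a circle put
$$\beta=\Phi(B),\qquad g(\tau)=\int_0^\tau a(x(t))\cdot x'(t)\,dt .$$
Since $a\cdot dx=\operatorname{Im}(\phi\,dz)$, the residue theorem gives $g(\tau+2\pi)=g(\tau)+2\pi\beta$. Hence $v(\tau)=e^{i(\beta\tau-g(\tau))}u(x(\tau))$ is $2\pi$-periodic, and
$$|{-iv'}-\beta v|=|x'\cdot Du|\le|Du|.$$
Every integer is at distance at least $\eta$ from $\beta$. Parseval's identity thus gives
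$$\eta^2\int_0^{2\pi}|u(x(\tau))|^2\,d\tau\le\int_0^{2\pi}|Du(x(\tau))|^2\,d\tau .$$
Integrate against $\rho\,d\rho$. $\square$

### Proof of (a)

**Step 1: a deterministic annulus.** By (A2), with positive probability some $\gamma\in\Gamma\cap\operatorname{int}Q_0$ has $0<\alpha_\gamma<1$. Such a point is the only point of $\Gamma$ in some closed disc in $\operatorname{int}Q_0$ with rational centre and radius. By countable additivity, there are a deterministic closed disc $B\subset\operatorname{int}Q_0$ and a number $\eta\in(0,\frac12)$ such that
$$4\theta:=\mathbf P\{\eta\le\Phi(B)\le1-\eta\}>0 .$$

Let $A$ be an open annulus around $B$ as in Lemma 2. For each realization, local finiteness gives $\Phi(A)=0$ once $A$ is thin enough. So we can fix a deterministic such annulus $A\subset Q_0$ with
$$\mathbf P\{\Phi(A)>0\}\le\theta .$$

**Step 2: bad blocks are rare.** Call a block *bad* if either of the following holds, and *good* otherwise:

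- fewer than $3\theta L^2$ of its cells $n+Q_0$ satisfy $\eta\le\Phi(n+B)\le1-\eta$;
- more than $2\theta L^2$ of its cells satisfy $\Phi(n+A)>0$.

By (A1) and Hoeffding's inequality, each of these events has probability at most $e^{-2\theta^2L^2}$. By (A1) again, (LLN) applies to each of the two families separately. Hence the bad blocks in $Q_k$ contain at most $(2e^{-2\theta^2L^2}+o(1))|Q_k|$ cells.

**Step 3: good blocks have no low eigenvalues.** In a good block $\Lambda$, Lemma 2 applies to at least $\theta L^2$ of the disjoint annuli $n+A$. Let $S$ be their union, and put $b=(\theta|A|)^{1/2}\le1$, so that $|S|^{1/2}\ge bL$. For $u\in\mathcal C$ and $m$ as in (2),
$$bLm\le\|m\|_S\le\|u\|_S+\big\||u|-m\big\|_\Lambda\le\Big(\frac1\eta+\frac L\pi\Big)\|Du\|_\Lambda\le\frac{2L}{\eta}\|Du\|_\Lambda .$$
Using (2) once more,
$$\|u\|_\Lambda\le Lm+\frac L\pi\|Du\|_\Lambda\le\frac{3L}{b\eta}\|Du\|_\Lambda .$$
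This extends to the form domain. Thus $N_\Lambda(E)=0$ for $E<\kappa/L^2$, where $\kappa=(b\eta/3)^2<1$.

**Step 4: counting.** Let $E<\kappa/L^2$. Partition $Q_k$ into the good blocks it contains and the remaining single cells. Decoupling the pieces enlarges the form domain, so $N_{Q_k}(E)$ is at most the sum of their counting functions. Good blocks contribute nothing, and each remaining cell contributes at most one by Lemma 1. Step 2 gives
$$N_+(E)\le2e^{-2\theta^2L^2}.$$

Put $C=\theta^2\kappa/4$ and let $0<E<C$. Take $L$ to be the largest integer strictly below $\sqrt{\kappa/E}$. Since $\sqrt{\kappa/E}>2$, we have $L^2\ge\kappa/(4E)$. Hence
$$N_+(E)\le2e^{-2C/E}\le e^{-C/E}.\qquad\square$$

## 3. The lower bound

**Lemma 3.** *For every open square $\Lambda$ of side $L$,*
$$\inf_{0\ne u\in C_0^\infty(\Lambda\setminus\Gamma)}\frac{\|Du\|^2}{\|u\|^2}\le\frac{2\pi^2}{L^2}\,e^{8\pi\Phi(\Lambda)}.$$

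*Proof.* On $\Lambda\setminus\Gamma$ define
$$h(x)=\sum_{\gamma\in\Gamma\cap\Lambda}\alpha_\gamma\log\frac{|x-\gamma|}{\sqrt2\,L},\qquad a_0=(-\partial_2h,\partial_1h).$$
The function $h$ is harmonic there, and $h\le0$ because $\Lambda$ has diameter $\sqrt2L$. Also $a_0=(\operatorname{Im}\phi_0,\operatorname{Re}\phi_0)$, where $\phi_0=\sum_{\gamma\in\Gamma\cap\Lambda}\alpha_\gamma/(z-\gamma)$.

The difference $\phi-\phi_0$ is holomorphic in $\Lambda$. If $\chi$ is the imaginary part of a primitive of it, then $a=a_0+\nabla\chi$. Put $\psi=e^{h+i\chi}$. Then $|\psi|\le1$, and on $\Lambda\setminus\Gamma$
$$D^2\psi=\big(-\Delta h-|\nabla h|^2+|a_0|^2+2i\,a_0\cdot\nabla h+i\operatorname{div}a_0\big)\psi=0 .$$

For real $f\in C_0^\infty(\Lambda\setminus\Gamma)$, the product rule $D(f\psi)=fD\psi-i\psi\nabla f$ gives
$$|D(f\psi)|^2=|\psi|^2|\nabla f|^2+\operatorname{Re}\big(\overline{D(f^2\psi)}\cdot D\psi\big).$$
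The last term integrates to zero, by integration by parts and $D^2\psi=0$. So $\|D(f\psi)\|\le\|\nabla f\|$, and for $f\neq0$ the infimum in the lemma is at most
$$\frac{\int_\Lambda|\nabla f|^2}{\int_\Lambda f^2e^{2h}}.\tag{3}$$
Both integrals are continuous in $f\in H_0^1(\Lambda)$, and $\Gamma\cap\Lambda$ is finite. By density, (3) bounds the infimum for every real nonzero $f\in H_0^1(\Lambda)$.

Take $f$ to be the normalized Dirichlet ground state of $-\Delta$. In coordinates centred in $\Lambda$, this is
$$f(x)=\frac2L\cos\frac{\pi x_1}L\cos\frac{\pi x_2}L .$$
The numerator of (3) is $2\pi^2/L^2$. For the denominator, note that
$$\int_\Lambda h\ge\Phi(\Lambda)\int_{|x|<\sqrt2L}\log\frac{|x|}{\sqrt2\,L}\,dx=-\pi L^2\Phi(\Lambda).$$
Apply Jensen's inequality to the probability measure $f^2dx$. Since $f^2\le4/L^2$ and $h\le0$,
$$\int_\Lambda f^2e^{2h}\ge\exp\Big(2\int_\Lambda f^2h\Big)\ge\exp\Big(\frac8{L^2}\int_\Lambda h\Big)\ge e^{-8\pi\Phi(\Lambda)}.\qquad\square$$

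### Proof of (b)

Call a block *light* if each of its cells has flux less than $L^{-2}$. By (A1), blocks are light independently, each with probability $p(L^{-2})^{L^2}$.

A light block has total flux less than $1$. If $E>K/L^2$, Lemma 3 gives a nonzero $u\in\mathcal C$, supported in its interior, with $\|Du\|^2\le E\|u\|^2$. Functions from different blocks have disjoint supports, so the same inequality holds on their span. Thus $N_{Q_k}(E)$ is at least the number of light blocks in $Q_k$. Now apply (LLN). $\square$

### Proof of (c)

Take $L=\lfloor\sqrt{K/E}\rfloor+1$. For small $E$, parts (a) and (b) give
$$\frac CE\le-\log N_\pm(E)\le2\log L+L^2\log\frac1{p(L^{-2})}\le\frac{C'}{E}\log\frac1E\tag{4}$$
with a constant $C'$. Take logarithms and divide by $\log E$. $\square$

This completes the proof of the Lifshitz tail theorem.

## 4. The spectrum

### Proof of (d)

Almost surely there is a light block for every $L$. Lemma 3 therefore gives
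$$\inf\{\|Dw\|:\ w\in\mathcal C,\ \|w\|=1\}=0.\tag{5}$$
We show that (5) alone forces $\sigma(H)=[0,\infty)$.

Clearly $H\ge0$. Suppose that $E=|\xi|^2\notin\sigma(H)$ for some $\xi\in\mathbb R^2$. Given $w\in\mathcal C$ with $\|w\|=1$, put
$$u=e^{i\xi\cdot x}w,\qquad g=e^{i\xi\cdot x}Dw,\qquad v=(H-E)^{-1}u .$$
The resolvent is bounded and $\|Dv\|^2=E\|v\|^2+\langle v,u\rangle$. So $\|Dv+\xi v\|\le M$ for some $M$ independent of $w$.

We have $Du=\xi u+g$. Since $u\in\mathcal C$, integration by parts gives
$$\langle Dv,\xi u\rangle=\langle v,\xi\cdot Du\rangle=E\langle v,u\rangle+\langle\xi v,g\rangle .$$
Consequently
$$1=\langle(H-E)v,u\rangle=\langle Dv,\xi u+g\rangle-E\langle v,u\rangle=\langle Dv+\xi v,g\rangle\le M\|Dw\|.$$
This contradicts (5). $\square$

## 5. Two remarks

**The hypotheses are strictly weaker than those of [MN].** Independently in each cell, choose an integer $j\ge2$ with probability $1/(j(j-1))$. Place $j^2$ points of flux $j^{-3}$, in a fixed pattern, within distance $j^{-2}$ of the centre of the cell. The flux of the cell is $1/j$, so $p(\varepsilon)\ge\varepsilon$ for $0<\varepsilon\le1$, and the whole theorem applies.

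However, $\sum\sqrt{\alpha_\gamma}=\sqrt j>1$, and the discs of radius $c\sqrt{\alpha_\gamma}$ overlap once $j>c^{-2}$. Both alternatives in condition (vi) of [MN] therefore fail.

**Flux-free cells.** Suppose $\mathbf P\{\Phi(Q_0)=0\}>0$, as in the Poisson model. Then $p$ is bounded below by a positive constant, and (4) improves to $C/E\le-\log N_\pm(E)\le C'/E$ for small $E$.
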